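\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\XX}{\mathcal{X}_{1,1}}

\begin{document}

\title{\textbf{A short proof of the hydrodynamical limit\\ for min-driven coalescence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Basdevant, Lauren\c cot, Norris and Rau on the hydrodynamical limit of a coalescence process in which a smallest particle takes part in every merger. The limit equation, although discontinuous, is shown to be Lipschitz stable under perturbations, and the theorem then follows from one martingale estimate. One growth assumption is removed and the error bound is improved. The life spans of the deterministic and stochastic models are also treated by a direct argument.
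\end{abstract}

\noindent{\small\textbf{A.M.S. Classification.} 82C22, 60K35, 60J27, 34A36.}

\section{Introduction}

In Smoluchowski's description of coagulation, any two particles may merge (see \cite{Al99}). In min-driven models, each event is triggered by the smallest particle present. Such models arise in the study of coarsening, and their mean-field equations are analysed in \cite{DGY91,GM03,MNP10}. Basdevant, Lauren\c cot, Norris and Rau \cite{BLNR} introduced a stochastic version with size-dependent merger rates. Their main theorem states that, for large total mass, the rescaled process follows an infinite system of ordinary differential equations.

For a Markov chain with Lipschitz drift, a result of this kind follows from the inequalities of Doob and Gronwall \cite{DN08}. Here the drift is discontinuous, since it changes whenever the smallest size dies out. The proof in \cite{BLNR}, the only one we know of, therefore proceeds phase by phase, as is customary for greedy random processes \cite{Wo99}. The process is restarted at each random extinction time, truncated to finitely many coordinates, and compared with a linear flow continued beyond the positive cone. Probability estimates for the states and for the extinction times are carried through an induction, and the random and deterministic clocks are matched at the end.

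We compare the two evolutions at equal times and over the whole time interval at once. The discontinuity matters only when their minimal sizes differ. At such times one of them is losing, at a speed bounded from below, particles of a size which the other does not have at all. This cannot last longer than a multiple of the error already present. The outcome is a deterministic stability estimate (Proposition~\ref{stab}), in which all that remains of the induction is a scalar recursion. The random process is then just one perturbed solution, and needs no restarting, truncation or change of clock.

Several ingredients are borrowed. The lower bound on the speed of extinction is also used in \cite{BLNR}, and a similar transversality condition appears in \cite[Section~4.3]{DN08}. The use of Doob's inequality up to an exit time follows \cite[Section~4.1]{DN08}. Deducing a fluid limit from the continuity of a deterministic problem is a familiar strategy in queueing theory; see \cite{ABKR18} for queues which serve the smallest job first. Finite-dimensional chains with discontinuous drift are studied in \cite{GG12} through differential inclusions. No result of \cite{BLNR} is assumed below.

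\subsection{The stochastic min-driven coagulation process}

For a real sequence $y=(y_j)_{j\ge1}$, set $\|y\|_1:=\sum_j|y_j|$ and $\|y\|_{1,1}:=\sum_j j|y_j|$. The corresponding Banach spaces are $\ell^1$ and $\XX$, with canonical basis $(\ee_j)_{j\ge1}$. If $y$ is nonnegative and nonzero, its \emph{mass} is $\|y\|_{1,1}$ and its \emph{minimal size} is $\ell(y):=\min\{j:y_j>0\}$. A merger of two particles of sizes $i$ and $j$ is represented by
$$
\vv_{ij}:=\ee_{i+j}-\ee_i-\ee_j\,.
$$

Let $K$ be a positive symmetric kernel. A configuration is a nonzero sequence $X$ of nonnegative integers with finite mass, $X_j$ being the number of particles of size $j$. One particle of size $i=\ell(X)$ is singled out and may merge with any other, so that
\begin{equation}\label{rates}
X\longrightarrow X+\vv_{ij}\quad\text{at rate}\quad K(i,j)\,\big(X_j-\mathbf 1_{\{j=i\}}\big)\,,\qquad j\ge i\,.
\end{equation}
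Mass is conserved and the minimal size never decreases. We write $X^N$ for this Markov chain started from a possibly random configuration $X_0^N$ of mass $N$. Its state space is finite.

The limit equation is $dx/dt=b(x)$, where
\begin{equation}\label{field}
b(y):=b^{(\ell(y))}(y)\,,\qquad b^{(i)}(y):=\sum_{j\ge i}K(i,j)\,y_j\,\vv_{ij}\,.
\end{equation}
On sequences vanishing below $i$, the linear map $b^{(i)}$ is the one written in coordinates in \cite{BLNR}.

\subsection{Main results}

We assume that there are constants $\delta_i$ and $\kappa_i$ such that
\begin{equation}\label{hK}
0<\delta_i\le K(i,j)\le\kappa_i\,,\qquad j\ge i\ge1\,,
\end{equation}
and we fix an initial condition $x_0=(x_{j,0})_{j\ge1}$ with
\begin{equation}\label{hx}
x_0\ge0\,,\qquad x_{1,0}>0\,,\qquad\|x_0\|_{1,1}=1\,.
\end{equation}
The first statement identifies the limit.

\begin{thm}\label{wp}
Assume \eqref{hK} and \eqref{hx}. There is a unique pair consisting of finite times $0=t_0<t_1<\cdots$, with limit $t_\infty\in(0,\infty]$, and a nonnegative function $x\in\mathcal C([0,t_\infty);\XX)$ such that $x(0)=x_0$ and, for $i\ge1$,
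$$
\ell(x(t))=i\ \text{ on }[t_{i-1},t_i)\,,\qquad\frac{dx}{dt}=b^{(i)}(x)\ \text{ on }(t_{i-1},t_i)\,.
$$
Moreover, $x(t)$ has mass $1$ for all $t<t_\infty$, and $x_j>0$ on $(t_{i-1},t_i]$ for $j>i$.
\end{thm}

The main result is the hydrodynamical limit.

\begin{thm}\label{main}
Assume \eqref{hK} and \eqref{hx}, and let $t\in(0,t_\infty)$. There is a constant $C$, depending only on $K$, $x_0$ and $t$, such that for all $N\ge2$ and $\varepsilon>0$,
\begin{equation}\label{est}
\P\left(\sup_{s\le t}\Big\|\frac{X^N(s)}N-x(s)\Big\|_1>C\Big(\Big\|\frac{X_0^N}N-x_0\Big\|_1+\varepsilon\Big)\right)\le\frac{C\ln N}{N\varepsilon^2}\,.
\end{equation}
In particular, if $\P\big(\|X_0^N/N-x_0\|_1>N^{-1/4}\big)\le N^{-1/4}$, then
\begin{equation}\label{orig}
\P\left(\sup_{s\le t}\Big\|\frac{X^N(s)}N-x(s)\Big\|_1\ge\frac{3C}{N^{1/4}}\right)\le\frac{1+4C}{N^{1/4}}\,.
\end{equation}
\end{thm}

Estimate \eqref{orig} is the convergence theorem of \cite{BLNR}, where it is proved for large $N$ under the further assumption $\sup_i\kappa_i/i<\infty$. By \eqref{est}, the error produced by the dynamics is in fact of order at most $(\ln N/N)^{1/2}$.

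The two remaining theorems of \cite{BLNR} concern $t_\infty$ and the time $T^{X_0}$ at which the chain started from $X_0$ is reduced to one particle. They play no part in the proof of Theorem~\ref{main}, but they too have a short proof, which we include.

\begin{thm}\label{life}
Assume \eqref{hK} and \eqref{hx}. Let $\phi$ be positive and non-decreasing, and put $\sigma:=\sum_{k\ge0}1/\phi(2^k)$.

\noindent (i) If $\sigma<\infty$ and $K(i,j)\ge\phi(i)$ for $j\ge i$, then $t_\infty\le\sigma$ and $\sup_{X_0}\E(T^{X_0})\le2\sigma$.

\noindent (ii) If $\sigma=\infty$ and $K(i,j)\le\phi(i)$ for $j\ge i$, then $t_\infty=\infty$ and $\sup_{X_0}\E(T^{X_0})=\infty$.
\end{thm}

By Cauchy condensation, $\sigma$ is finite exactly when $\sum_i1/(i\phi(i))$ is. The criteria of \cite{BLNR} for $t_\infty$ correspond to multiples of $\phi(i)=\ln(i+1)$ and $\phi(i)=(\ln(i+1))^{1+\alpha}$ with $\alpha>0$. Their criterion for $T^{X_0}$ corresponds to $K(i,j)=\phi(i)\wedge\phi(j)$.

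\section{The deterministic min-driven coagulation equation}

We first construct the solution and then prove the stability estimate on which Theorem~\ref{main} rests.

\subsection{Proof of Theorem~\ref{wp}}

Since $\|\vv_{ij}\|_{1,1}\le4j$ for $j\ge i$, the operator $b^{(i)}$ is bounded on $\XX$. Along its flow,
\begin{equation}\label{weak}
\frac d{dt}\sum_kg_k\,x_k=\sum_{j\ge i}K(i,j)\,(g_{i+j}-g_i-g_j)\,x_j\qquad\text{whenever }g_k=O(k)\,.
\end{equation}

Suppose that $x$ has been constructed on $[0,t_{i-1}]$, so that $x(t_{i-1})$ is nonnegative with mass $1$ and minimal size $i$. The only possible continuation is
$$
x(t)=\exp\big((t-t_{i-1})\,b^{(i)}\big)\,x(t_{i-1})\,,
$$
and $t_i$ has to be the first zero of $x_i$ after $t_{i-1}$. The coordinates below $i$ remain zero, and $g_k=k$ in \eqref{weak} shows that $\sum_kkx_k=1$. For $j>i$,
$$
\frac d{dt}\Big(e^{K(i,j)t}\,x_j\Big)=e^{K(i,j)t}\,K(i,j-i)\,x_{j-i}\,.
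$$
By induction on $j$, the function $e^{K(i,j)t}x_j$ is nonnegative and non-decreasing up to time $t_i$. It is strictly increasing if $i=1$. If $i\ge2$, it starts from a positive value, by the previous step of the construction. In both cases $x_j(t)>0$ at every finite time $t\in(t_{i-1},t_i]$.

Finally, on $(t_{i-1},t_i)$,
$$
\frac d{dt}\sum_{j>i}x_j=K(i,i)\,x_i\ge0\qquad\text{and}\qquad\frac{dx_i}{dt}\le-\delta_i\sum_{j>i}x_j\,.
$$
The sum is thus positive and non-decreasing, which forces $t_i<\infty$. Then $\ell(x(t_i))=i+1$ and the construction continues. \qed

\subsection{A stability estimate}

Fix $I\ge1$, $c>0$ and $t>0$. Put $\delta:=\min_{i\le I}\delta_i$, $\kappa:=\max_{i\le I}\kappa_i$, and
$$
G:=\{y\in\ell^1\ :\ y\ge0\,,\ \|y\|_1\le1\,,\ y_1+\dots+y_I\ge c\}\,.
$$
If $y\in G$ and $i=\ell(y)$, then $i\le I$, the operator $b^{(i)}$ has norm at most $3\kappa$ on $\ell^1$, and the coordinates of $b(y)$ satisfy
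\begin{equation}\label{drain}
b_i(y)\le-\delta\|y\|_1\le-\delta c\,,\qquad b_k(y)=0\ \text{ for }k<i\,.
\end{equation}

\begin{prop}\label{stab}
Let $\tau\in[0,t]$ and let $y,z:[0,\tau]\to\ell^1$ be c\`adl\`ag paths which, on $[0,\tau)$, lie in $G$ and have non-decreasing minimal sizes. Assume that, for all $s\in[0,\tau]$,
\begin{equation}\label{pert}
y(s)-z(s)=\int_0^s\big[b(y(r))-b(z(r))\big]\,dr+R(s)\qquad\text{with}\qquad\|R(s)\|_1\le\eta\,.
\end{equation}
Then $\|y(s)-z(s)\|_1\le\Lambda\eta$ on $[0,\tau]$, where
$$
\Lambda:=A\Big(1+\frac{A+2}{\delta c}\Big)^I,\qquad A:=(1+6\kappa)\,e^{3\kappa t}\,.
$$
\end{prop}

\begin{proof}
Let $J$ be the set of times in $[0,\tau)$ at which $\ell(y)\ne\ell(z)$. With $|\cdot|$ denoting Lebesgue measure, put
$$
\Delta(s):=\|y(s)-z(s)\|_1\,,\qquad m(s):=\eta+|J\cap[0,s]|\,.
$$
The integrand in \eqref{pert} has norm at most $3\kappa\Delta(r)$ outside $J$ and at most $6\kappa$ on $J$. Hence $\Delta(s)\le(1+6\kappa)m(s)+3\kappa\int_0^s\Delta(r)\,dr$. As $m$ is non-decreasing, Gronwall's lemma gives
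\begin{equation}\label{gron}
\Delta(s)\le A\,m(s)\,,\qquad s\in[0,\tau]\,.
\end{equation}

It remains to bound $m(\tau)$. Split $J$ into $J_1,\dots,J_I$ according to the value of $\ell(y)\wedge\ell(z)$. This value is non-decreasing, so the sets $J_i$ follow one another in time. Suppose that $J_i$ is not empty and, by symmetry, that $\ell(y)=i<\ell(z)$ at one of its points. By monotonicity there is no time at which $\ell(z)=i<\ell(y)$. Therefore $J_i=\{\ell(y)=i\}\cap\{\ell(z)>i\}$, which is an interval.

On $J_i$ we have $z_i=0$, $b_i(z)=0$ and $b_i(y)\le-\delta c$, by \eqref{drain}. For $u\le v$ in $J_i$, the $i$th coordinate of \eqref{pert} and the bound \eqref{gron} yield
$$
0\le y_i(v)\le\Delta(u)+2\eta-\delta c\,(v-u)\le(A+2)\,m(u)-\delta c\,(v-u)\,.
$$
Letting $u$ and $v$ tend to the ends of $J_i$, we find
$$
|J_i|\le\frac{A+2}{\delta c}\,\big(\eta+|J_1|+\dots+|J_{i-1}|\big)\,.
$$
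Thus each of the $I$ intervals multiplies $m$ by at most $1+(A+2)/(\delta c)$. Since $m(0)=\eta$, we get $A\,m(\tau)\le\Lambda\eta$, and \eqref{gron} concludes the proof.
\end{proof}

\begin{rem}\label{unb}
In \cite{BLNR}, the deterministic equation is also solved when the upper bound in \eqref{hK} is replaced by $K(i,j)\le\kappa' ij$. The convergence theorem does not involve this case. It can be covered by changing only the construction of the linear flow, as follows.

Fix $i$, put $a_j:=K(i,j)$, and let $Z$ be the birth chain on $\{i,i+1,\dots\}$ which jumps from $j$ to $j+i$ at rate $a_j$. Its drift at $j$ is at most $\kappa'i^2j$, so it does not explode and $\E_j(Z_t)\le je^{\kappa'i^2t}$. The operators $S(t)y:=\sum_jy_j\,\P_j(Z_t=\cdot)$ thus have norm at most $e^{\kappa'i^2t}$ on the sequences of $\XX$ vanishing below $i$. They form a strongly continuous semigroup, because $\|S(t)\ee_j-\ee_j\|_{1,1}=\E_j(Z_t)+j-2je^{-a_jt}\to0$ as $t\to0$.

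The system $dy/dt=b^{(i)}(y)$ is the forward equation of $Z$, which is triangular, with the source term $-(\sum_ja_jy_j)\ee_i$. For continuous $\XX$-valued paths it is therefore equivalent to
$$
y(t)=S(t)y(0)-\int_0^t\Big(\sum_{j\ge i}a_jy_j(s)\Big)\,S(t-s)\ee_i\,ds\,.
$$
As $y\mapsto\sum_ja_jy_j$ is bounded on $\XX$, Picard iteration gives a unique global solution. The differential equation holds in $\ell^1$, so \eqref{weak} holds for bounded $g$. For $g_k=k\wedge p$ with $p\ge i$, we have $|g_{i+j}-g_i-g_j|\le i$, and conservation of mass follows by dominated convergence as $p\to\infty$. The rest of the proof of Theorem~\ref{wp} is unchanged. So is the proof of Theorem~\ref{life}, which uses \eqref{weak} only for bounded $g$.
\end{rem}

\section{Convergence of the stochastic process}

We now view $\xi:=X^N/N$ as a perturbed solution of the limit equation.

\begin{proof}[Proof of Theorem~\ref{main}]
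Take $I:=\ell(x(t))$. The function $x_1+\dots+x_I$ is continuous and positive on $[0,t]$. Call its minimum $2c$, so that $0<c\le1/2$. With $G$, $\kappa$ and $\Lambda$ as in the previous section, $x$ stays in $G$ on $[0,t]$. Define the stopping time
$$
\tau:=t\wedge\inf\{s\ge0\ :\ \xi(s)\notin G\}\,.
$$

\smallskip\noindent\textbf{Step 1: the noise.}
By \eqref{rates}, the drift of $\xi$ in a state $y$ of minimal size $i$ is $\beta(y)=b(y)-K(i,i)\vv_{ii}/N$. In particular $\|\beta(y)-b(y)\|_1\le3\kappa/N$ for $y\in G$. Since the state space is finite,
$$
M(s):=\xi(s)-\xi(0)-\int_0^s\beta(\xi(r))\,dr
$$
is a martingale. Its coordinates $M_k$ vanish for $k>N$, and $\E(M_k(\tau)^2)=\E\int_0^\tau\alpha_k(\xi(r))\,dr$, where
$$
\alpha_k(y):=\frac1N\sum_{j\ge i}K(i,j)\Big(y_j-\frac{\mathbf 1_{\{j=i\}}}N\Big)\,(\vv_{ij})_k^2\,,\qquad i=\ell(y)\,.
$$
Now $\sum_kk\,(\vv_{ij})_k^2\le6j$ for $j\ge i$, and every state has mass $1$. Hence $\sum_kk\,\alpha_k(y)\le6\kappa/N$ for states $y\in G$. The Cauchy--Schwarz and Doob inequalities then show that $W:=\sup_{s\le\tau}\|M(s)\|_1$ satisfies
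\begin{equation}\label{noise}
\E(W^2)\le\Big(\sum_{k=1}^N\frac1k\Big)\sum_{k=1}^Nk\,\E\Big(\sup_{s\le\tau}M_k(s)^2\Big)\le\frac{24\,\kappa t\,(1+\ln N)}N\,.
\end{equation}

\smallskip\noindent\textbf{Step 2: the comparison.}
The paths $\xi$ and $x$ satisfy the assumptions of Proposition~\ref{stab}, with
$$
R(s)=\xi(0)-x_0+M(s)+\int_0^s(\beta-b)(\xi(r))\,dr\,,\qquad\eta=\|\xi(0)-x_0\|_1+W+\frac{3\kappa t}N\,.
$$
Thus $\|\xi-x\|_1\le\Lambda\eta$ on $[0,\tau]$. If $\tau<t$, then $\xi_1(\tau)+\dots+\xi_I(\tau)<c$, so that $c\le\|\xi(\tau)-x(\tau)\|_1\le\Lambda\eta$. Since $\|\xi-x\|_1$ never exceeds $2$, we have in all cases
$$
\sup_{s\le t}\|\xi(s)-x(s)\|_1\le\frac{2\Lambda}c\Big(\|\xi(0)-x_0\|_1+W+\frac{3\kappa t}N\Big)\,.
$$
By \eqref{noise}, the second moment of $W+3\kappa t/N$ is at most a constant times $\ln N/N$. Chebyshev's inequality now gives \eqref{est}. To obtain \eqref{orig}, take $\varepsilon=N^{-1/4}$ and use $\ln N\le4N^{1/4}$.
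\end{proof}

\section{Deterministic and stochastic life spans}

For the upper bounds we follow the average of a decreasing weight over the particles. This functional is used in \cite{BLNR} for the deterministic equation. We choose the weight explicitly and apply it to the chain as well, which replaces the coupling argument and the appeal to the hydrodynamical limit made there. The lower bounds rest, as in \cite{BLNR}, on the fact that the minimal size is at most the mean size.

\subsection{Finite life span}

\begin{proof}[Proof of Theorem~\ref{life}~(i)]
The sequence $\psi_j:=\sum_{k\ge0}1/\phi(2^kj)$ is non-increasing, with $\psi_1=\sigma$ and $\psi_i-\psi_{2i}=1/\phi(i)$. Put $V(y):=\sum_j\psi_jy_j/\|y\|_1$, so that $0\le V\le\sigma$. If $\ell(y)=i$, then $V(y)\le\psi_i$, and therefore
$$
h_j:=V(y)-\psi_i-\psi_j+\psi_{i+j}\le0\,,\qquad j\ge i\,.
$$
On $(t_{i-1},t_i)$, it follows from \eqref{weak} that
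$$
\frac{dV(x)}{dt}=\sum_{j\ge i}K(i,j)\,h_j\,\frac{x_j}{\|x\|_1}\le\phi(i)\sum_{j\ge i}h_j\,\frac{x_j}{\|x\|_1}\le\phi(i)\,(\psi_{2i}-\psi_i)=-1\,.
$$
Hence $t_\infty\le\sigma$.

Consider next a configuration with $n\ge2$ particles and minimal size $i$. A merger with a partner of size $j$ changes $V$ by $h_j/(n-1)$. Writing $\langle\cdot\rangle$ for the average over the $n-1$ possible partners, the drift of $V$ is $\langle K(i,j)h_j\rangle\le\phi(i)\langle h_j\rangle$. Moreover,
$$
V=\frac{\psi_i+(n-1)\langle\psi_j\rangle}n\le\frac{\psi_i+\langle\psi_j\rangle}2\,,\qquad\langle\psi_{i+j}\rangle\le\frac{\psi_{2i}+\langle\psi_j\rangle}2\,.
$$
Thus $\langle h_j\rangle\le(\psi_{2i}-\psi_i)/2$, and the drift is at most $-1/2$ until time $T^{X_0}$. Dynkin's formula gives $\E(t\wedge T^{X_0})\le2\sigma$ for every $t$, and we let $t\to\infty$.
\end{proof}

\subsection{Infinite life span}

\begin{proof}[Proof of Theorem~\ref{life}~(ii)]
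The function $n:=\|x\|_1$ satisfies $\ell(x)\le1/n$, so it tends to $0$ as $t\to t_\infty$. By \eqref{weak}, $0\ge dn/dt\ge-\phi(\ell(x))\,n$. For all large $k$, it therefore needs a time at least $\ln2/\phi(2^k)$ to pass from $2^{1-k}$ to $2^{-k}$. Summing over $k$ gives $t_\infty=\infty$.

Now start the chain from $X_0=2^r\ee_1$, and let $1\le k\le r$. Exactly $2^{r-k}$ jumps take place from configurations whose number of particles lies in $(2^{r-k},2^{r-k+1}]$. In these configurations the minimal size is at most $2^k$, so the total jump rate is at most $2^{r-k+1}\phi(2^k)$. Consequently $\E(T^{X_0})\ge\frac12\sum_{k=1}^r1/\phi(2^k)$, which diverges as $r\to\infty$.
\end{proof}

\end{document}
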